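\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\bbS}{{\mathbb S}}
\title{Real curves of arbitrary genus through real points of the ellipsoid and of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that, in every degree and every genus, real irreducible nodal curves on the
ellipsoid and in the plane interpolate arbitrary generic real points with a loss of at most
one point as compared with complex curves. For fixed genus, a suitable choice of the last
point gives as many real solutions, in the logarithmic scale, as the Welschinger invariants
provide in genus zero. For several infinite series of genera we prove that no point is lost.
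The main tool is a construction of mod 2 cycles of odd degree in real Severi varieties.
\end{abstract}

\section*{Introduction}

Any generic configuration of $3d-1$ real points in the plane lies on a real rational curve of
degree $d$. This follows from Welschinger's invariance theorem \cite{W} and from the positivity
of his invariants, proved by Itenberg, Kharlamov, and Shustin \cite{IKS1}. Shustin \cite{Sh1}
obtained the analogous statement for four toric Del Pezzo surfaces with non-standard real
structures, the basic one being the ellipsoid. In this paper we consider curves of positive genus.

\medskip\noindent
{\bf The interpolation problem.} Does every generic configuration of $3d-1+g$ real points lie
on a real irreducible plane curve of degree $d$ and genus $g$ (see, for instance, \cite{G})?
The answer is affirmative if the number of complex solutions is odd. For uninodal curves it is
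given by an Euler characteristic argument (cf.\ \cite{DK}). The method used in genus zero
fails, since the count with Welschinger signs depends on the configuration
\cite[Theorem 3.1]{IKS1}. The known substitutes require a disconnected real part \cite{Sh2},
constraints on the toric boundary \cite{IS}, or a configuration close to the tropical limit
\cite{M,SS}.

Our main result is Theorem \ref{main}, section \ref{sec12}: for all $d$ and $g$, the answer is
affirmative once a single point is removed, both for the ellipsoid and for the plane. {\it We do
not settle the question for the full number of points in general.} We settle it in the cases
listed in Theorems \ref{plane} and \ref{sphere}, section \ref{sec13}. These include plane curves
of genus $d-2$ and $d-3$, which are needed in the proof of the main result.

\medskip\noindent
{\bf Cycles in real Severi varieties.} We construct mod 2 cycles which consist of real
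$\delta$-nodal curves and are homologically non-trivial in the real linear system. Along such a
cycle one cannot distinguish continuously between the equations $F$ and $-F$ of a curve. We give
a rule which, for curves passing through enough fixed real points, does make this distinction
(up to jumps that cancel mod 2) as long as no new node appears. The remaining jumps form a
non-trivial cycle of $(\delta+1)$-nodal curves. The curves so obtained are then joined with a
second curve by smoothing one real intersection point.

The passage from a cycle to its jump locus is the standard transfer argument behind the
Borsuk--Ulam theorem. Interpolation by smoothing reducible curves appears, for rational curves,
in the survey of Degtyarev and Kharlamov \cite{DK}. The parity count of self-crossings in section
\ref{sec24} is an elementary case of the homotopy invariance of Turaev's cobracket \cite{T}.

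\medskip\noindent
{\bf Applications to enumerative geometry.} Corollary \ref{cor} determines the least degree of a
real interpolating curve of given genus, except when the number of points lies in one residue
class. Theorem \ref{many} gives a factorial lower bound in any fixed genus for configurations
in which all points but one are arbitrary.

\section{Interpolation theorems}

\subsection{Surfaces and linear systems}

Let $\Sigma$ be the ellipsoid $\bbS^2=\{x^2+y^2+z^2=w^2\}\subset\PP^3$ or the plane $\PP^2$.
A curve of degree $d$ is a member of $|{\mathcal O}_\Sigma(d)|$. Put
$$\kappa=4,\quad p(d)=(d-1)^2\quad\text{for }\bbS^2,\qquad
\kappa=3,\quad p(d)=\frac{(d-1)(d-2)}2\quad\text{for }\PP^2,$$
$$n(d,g)=\kappa d-1+g,\qquad 0\le g\le p(d).$$
``Irreducible'' means reduced and irreducible over $\C$, and ``genus'' means geometric genus. An
irreducible nodal curve of genus $g$ has $\delta=p(d)-g$ nodes, and $n(d,g)$ is the largest number
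of generic points lying on such a complex curve. A real node is {\bf hyperbolic} if its branches
are real, and {\bf solitary} otherwise. A configuration is {\bf generic} if it lies outside a
suitable proper real algebraic subset of the configuration space.

Let $W(\Sigma,d)$ be the Welschinger invariant for configurations of real points. At least
$W(\Sigma,d)$ real irreducible nodal rational curves of degree $d$ pass through any $n(d,0)$
generic real points \cite{W}, and
\begin{equation}\label{wel}
W(\Sigma,d)>0,\qquad \log W(\Sigma,d)=\kappa\, d\log d+O(d)
\end{equation}
(see \cite{IKS1,Sh1} and \cite[Theorem 2.2]{IKS2}).

\subsection{Curves of arbitrary genus}\label{sec12}

\begin{theorem}\label{main}
Let $\Sigma=\bbS^2$ or $\PP^2$, $d\ge1$, and $0\le g\le p(d)$. Every generic configuration of
$n(d,g)-1$ real points of $\Sigma$ lies on a real irreducible nodal curve of degree $d$ and genus $g$.
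\end{theorem}

\begin{corollary}\label{cor}
If $N+1-g$ is not divisible by $\kappa$, the least degree of an irreducible curve of genus $g$
through $N$ generic real points of $\Sigma$ is the same over $\R$ and over $\C$. Otherwise the two
degrees differ by at most $1$.
\end{corollary}

\begin{theorem}\label{many}
Let $g\ge1$ and $d\ge g+4$. For $\bbS^2$ put $t=\lceil\sqrt g\,\rceil+1$, and for $\PP^2$ take
$t\in\{g+2,g+3\}$ with $d-t$ odd. For every generic configuration $P$ of $n(d,g)-1$ real points,
there is a non-empty open set of points $z\in\Sigma(\R)$ such that at least $W(\Sigma,d-t)$ real
irreducible nodal curves of degree $d$ and genus $g$ pass through $P\cup\{z\}$.
\end{theorem}

For fixed $g$, the logarithm of this bound is $\kappa\, d\log d+O(d)$ by (\ref{wel}).

\subsection{Curves through the maximal number of points}\label{sec13}

\begin{theorem}\label{plane}
Let $\Sigma=\PP^2$ and $\delta=p(d)-g=\binom m2+k$, where
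$$0\le m\le d-2,\qquad m\equiv d\pmod 2,\qquad 0\le k\le 2m.$$
Assume that $\delta\le d-2$ or $k+(2k-1)(m-1)\le d-2$. Then every generic conjugation invariant
configuration of $n(d,g)$ points, at least $2mk$ of which are real, lies on a real irreducible
nodal curve of degree $d$ and genus $g$ with only hyperbolic nodes.
\end{theorem}

\begin{theorem}\label{sphere}
Let $\Sigma=\bbS^2$ and $\delta=p(d)-g\le 2d-4$. Every generic configuration of $n(d,g)$ real
points lies on a real irreducible nodal curve of degree $d$ and genus $g$ with only hyperbolic nodes.
\end{theorem}

\subsection{Examples}\label{sec14}

{\it (A) Plane curves with few nodes.} Let $0\le\delta\le d-2$, and take the largest
$m\equiv d\pmod 2$ with $\binom m2\le\delta$. Then $m\le d-2$ and $k\le2m$, and $m\ge1$ if
$\delta\ge1$. Since $m+k\le\delta+1\le d-1$, we have $2mk\le(d-1)^2/2<n(d,g)$. So Theorem
\ref{plane} applies to all generic configurations of real points.

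{\it (B) Plane curves of genus $d-2$ and $d-3$.} For $d\ge3$, take $m=d-2$ and $k=0$ or $1$.
Again Theorem \ref{plane} applies to all generic configurations of real points. Together with
(A) and (\ref{wel}), this covers all genera for $d\le5$ except for $(d,g)=(5,1)$.

\section{Odd cycles in real Severi varieties}

\subsection{Preliminaries}

All our statements are semialgebraic in the configuration, so it is enough to prove them for a
dense set of configurations. We may therefore choose points successively, each time generically
with respect to the preceding choices.

Let $\Pi$ be the real projective space of real curves of degree $d$, and $\Pi_A$ the subspace of
curves through a set $A$. Let $V_\delta\subset\Pi$ be the set of irreducible nodal curves with
$\delta$ nodes. We use the following standard facts.
\begin{enumerate}
\item[({\bf F1})] The nodes of a nodal curve on $\Sigma$ can be smoothed independently: the
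critical values of the equation near the nodes are part of a local coordinate system on the
linear system (Severi, Brusotti; see \cite{HM,GLS}).
\item[({\bf F2})] Irreducible curves of genus $g$ form a family of dimension $n(d,g)$, and the
non-nodal ones form a family of smaller dimension (see \cite[Theorem B and section 4.1]{DS}).
\item[({\bf F3})] For a semialgebraic set $Y\subset\Pi$, passing through a generic real point
lowers the dimension by at least $1$, and passing through a generic conjugate pair lowers it by
at least $2$. If $Y$ consists of reduced curves, being singular at a generic point lowers the
dimension by at least $2$. This is seen by counting dimensions of incidence sets.
\end{enumerate}

\begin{lemma}\label{walls}
Let $\delta=p(d)-g$, and assume that $\delta\le2d-4$ if $\Sigma=\bbS^2$. Apart from a set of
dimension at most $n(d,g)-2$, each curve in $\overline V_\delta$ is either irreducible of genus $g$,
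or nodal with $\delta+1$ nodes. On $\bbS^2$ the latter curves can be taken irreducible.
\end{lemma}

\begin{proof}
For irreducible curves, apply ({\bf F2}). By stable reduction, the genera of the distinct
components of any curve in $\overline V_\delta$ sum up to at most $g$. So, in the plane, the
non-reduced curves form a set of dimension at most $n(d,g)-3$. A family of reduced reducible
curves has dimension at most $n(d,g)-1$, and equality requires two components of total genus $g$
which move independently. The generic such curve is nodal with $\delta+1$ nodes.

On $\bbS^2$, a real curve which is not irreducible is a sum of real curves of degrees $d_1,d_2$,
or of conjugate curves of bidegrees $(a,b)$, $(b,a)$. These families have codimension $2d_1d_2$
and $a^2+b^2$ in $\Pi$, and both numbers are at least $2d-2\ge\delta+2$.
\end{proof}

All chains below are semialgebraic and have coefficients in $\F_2$. We denote by $|Z|$ the closed
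support of a chain $Z$, and ``almost all'' means outside a subset of smaller dimension. A cycle
in $\Pi$ is called {\bf odd} if its homology class is non-zero.

\begin{lemma}\label{half}
Let $Z$ be an odd $q$-cycle, $q\ge1$, and $\widetilde Z$ its preimage in the sphere of equations.

(1) Let $f$ be a semialgebraic $\F_2$-valued function, defined almost everywhere on
$\widetilde Z$, with $f(-F)=f(F)+1$. Then the boundary of the chain $\{f=0\}$ is the preimage of
an odd $(q-1)$-cycle.

(2) If almost all curves of $Z$ are reduced and $A$ is a generic set of $a\le q$ real points,
then $Z_A=|Z|\cap\Pi_A$ is an odd $(q-a)$-cycle.
\end{lemma}

\begin{proof}
The operation in (1) induces the connecting homomorphism $H_q(\Pi)\to H_{q-1}(\Pi)$ of the
transfer sequence of the double covering, which is an isomorphism. In (2) we may suppose that
$A$ is one point $z$. By Sard's theorem, $\Pi_z$ is transverse to $Z$ at those regular points of
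$|Z|$ which represent curves smooth at $z$. By ({\bf F3}), the rest of $|Z|\cap\Pi_z$ has
dimension at most $q-2$. It remains to apply (1) to the sign of $F(z)$.
\end{proof}

A {\bf circuit} of a reduced real curve is a connected component of the real part of its
normalization, regarded as a closed curve in $\Sigma(\R)$. Two circuits {\bf meet} if their images
intersect. A plane circuit is {\bf even} if it is contractible, and {\bf odd} otherwise. Any two
odd circuits meet, and the number of odd circuits is congruent to $d$ mod $2$.

\begin{lemma}\label{stable}
Let curves $C_\nu\in V_\delta$ converge to an irreducible curve $C$ of the same genus. For large
$\nu$, the circuits of $C_\nu$ correspond bijectively to those of $C$ and converge to them. If
all nodes of $C_\nu$ are real, this correspondence preserves the relation of meeting.
\end{lemma}

\begin{proof}
A stable map limit of the normalizations contains the normalization of $C$, which carries the
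whole genus and degree. By stability there are no other components. So the normalizations
converge, and so do their real structures, which are determined by the maps. Disjoint circuits
remain disjoint. If two circuits of $C$ meet, the corresponding real local branches still
intersect in the complex domain after the deformation. They do so at nodes of $C_\nu$, and these
are real.
\end{proof}

\subsection{The sign of an equation}\label{sec22}

To a circuit $\gamma$ we assign the number $\tau(\gamma)$, equal to $0$ for an even plane circuit,
$2$ for an odd plane circuit, and $3$ for a circuit on $\bbS^2$. Fix an integer $a$. A
{\bf position} is a map $\rho$ from $\{0,1,\dots,a\}$ to the set of circuits of a curve. A
{\bf move} is a pair $(\rho,i)$ with $\rho(i)\ne\rho(0)$. It is {\bf linked} if $\rho(i)$ and
$\rho(0)$ meet. Let $\rho^i$ be the composition of $\rho$ with the transposition $(0\ i)$.

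\begin{lemma}\label{weights}
Consider one of the following classes of curves and values of $a$:
\begin{enumerate}
\item[(i)] plane curves with at most $m$ odd circuits, and $a=2m$;
\item[(ii)] curves on $\bbS^2$ on which at most $l$ circuits meet pairwise, and $a=2l+1$ if
$l\ne2$, $a=4$ if $l=2$.
\end{enumerate}
Then one can assign weights $c(\rho,i)\in\F_2$ to the moves so that
\begin{enumerate}
\item[({\bf W1})] $c(\rho,i)=c(\rho^i,i)$ for every linked move;
\item[({\bf W2})] $\sum_ic(\rho,i)=1$ whenever fewer than $\tau(\rho(0))$ of the elements
$1,\dots,a$ are mapped to $\rho(0)$;
\item[({\bf W3})] $c(\rho,i)$ depends only on $i$, on the partition into the fibres of $\rho$, and
on the function $\tau$ and the relation of meeting on the image of $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat separately each orbit of positions under the permutations of $\{0,\dots,a\}$. The
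positions of an orbit have a common image and common sizes of fibres. Define a subset $R$ of
the image as follows. In case (i), it consists of the even circuits and of the circuits with at
least $3$ preimages. In case (ii), it consists of the circuits with at least $4$ preimages and
of the circuits disjoint from some other circuit of the image. If $\rho(0)\in R$, then either
({\bf W2}) is void for $\rho$, or $\rho$ has a move which is not linked.

Suppose that $R\ne\emptyset$; in case (i) this always holds, since $a+1>2m$. For each $\rho$ with
$\rho(0)\notin R$, take the least $i$ with $\rho(i)\in R$ and put $c(\rho,i)=c(\rho^i,i)=1$. Give
the other moves weight $0$. Then ({\bf W1}) holds, and ({\bf W2}) holds whenever
$\rho(0)\notin R$. For each $\rho$ violating ({\bf W2}), change the weight of its non-linked move
with the least $i$.

If $R=\emptyset$, we are in case (ii), and the fibres form a partition into at most $l$ blocks of
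size at most $3$. The number of partitions with the given block sizes is even. Indeed, for $a=4$
the sizes are $3,2$, and there are ten partitions. For $a=2l+1$, some block has size $3$. A
transposition preserving a partition either acts inside a block or exchanges two singletons.
Hence the $2$-group generated by $l+1$ disjoint transpositions fixes none of our partitions.

Join two distinct partitions by an edge labelled $i$ if $(0\ i)$ exchanges them. The graph so
obtained is connected and has an even number of vertices. Pairing the vertices and adding up mod
$2$ paths between the paired ones, we get a set of edges of odd degree at each vertex. Fix such a
set for each collection of block sizes, and give weight $1$ precisely to the corresponding moves.
\end{proof}

We regard real equations as functions on the sphere $S^2$, which is either $\bbS^2(\R)$ or the
double cover of $\R P^2$. Fix real points $p_1,\dots,p_a$ and, in the plane case, their lifts to
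$S^2$, denoted by the same letters. Let $F$ define an irreducible curve as in Lemma
\ref{weights} which passes through these points and is smooth at them.

A circuit $\gamma$ (in the plane case, its full preimage) is a mod $2$ cycle on $S^2$. So it has
a {\bf side function} $s_\gamma$, that is, a locally constant $\F_2$-valued function on the
complement which changes across each arc. This function is unique up to adding $1$. Having chosen
the side functions, define $\varepsilon\in\F_2$ by
$$\operatorname{sign}F=(-1)^{\varepsilon+\sum_\gamma s_\gamma}.$$
If $\gamma$ contains at least $\tau(\gamma)$ of the points, define $t_\gamma\in\F_2$ as follows,
where $p_i,p_j,p_h$ are the points of $\gamma$ with the smallest indices, in increasing order.
\begin{itemize}
\item On $\bbS^2$, orient $\gamma$ by the cyclic order $(p_i,p_j,p_h)$, and let $t_\gamma$ be the
value of $s_\gamma$ immediately to the left of $\gamma$ at $p_i$.
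\item For an odd plane circuit, do the same with its connected double cover, oriented by the
cyclic order $(p_i,p_j,-p_i)$.
\item For an even plane circuit, take a side function $s'$ of one of its two lifts, and put
$t_\gamma=s_\gamma(x)+s'(x)+s'(-x)$. This does not depend on $x$, on $s'$, or on the lift.
\end{itemize}
Let $\rho_\gamma$ be the position sending $0$ to $\gamma$ and each $i\ge1$ to the circuit through
$p_i$. Put
\begin{equation}\label{sign}
f(F)=\varepsilon+\sum_\gamma\Big[\Big(1+\sum_{p_i\notin\gamma}c(\rho_\gamma,i)\Big)t_\gamma
+\sum_{p_i\notin\gamma}c(\rho_\gamma,i)\,s_\gamma(p_i)\Big].
\end{equation}
By ({\bf W2}), the coefficient of $t_\gamma$ vanishes whenever $t_\gamma$ is undefined. Adding $1$
to $s_\gamma$ adds $1$ to $\varepsilon$, to $t_\gamma$, and to the bracket of $\gamma$. Hence $f$
does not depend on the choice of side functions. Clearly, $f(-F)=f(F)+1$.

\subsection{Adding a node}

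\begin{lemma}\label{descent}
Let $Z$ be an odd $q$-cycle such that
\begin{enumerate}
\item[({\bf D1})] almost all its curves lie in $V_\delta$, have only hyperbolic nodes, and belong
to a class from Lemma \ref{weights} with $a<q$;
\item[({\bf D2})] apart from a set of dimension at most $q-2$, each curve of $|Z|$ is irreducible
of genus $p(d)-\delta$ or lies in $V_{\delta+1}$.
\end{enumerate}
Then, for a generic set $A=\{p_1,\dots,p_a\}$ of real points, $|Z|\cap\Pi_A$ contains an odd
$(q-a-1)$-cycle, almost all of whose curves lie in $V_{\delta+1}$ and have only hyperbolic nodes.
\end{lemma}

\begin{proof}
The function (\ref{sign}) is defined and locally constant almost everywhere on the preimage of
$Z_A$. Lemma \ref{half} gives an odd $(q-a-1)$-cycle $Z'$, covered by the boundary of $\{f=0\}$.
Since $Z_A$ is a cycle, this boundary misses every $F$ near which $f$ is constant. By ({\bf D2})
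and ({\bf F3}), up to a set of dimension at most $q-a-2$, there are three kinds of curves
$C=\{F=0\}$ in $|Z_A|$.

{\it Case 1: $C$ is irreducible of genus $p(d)-\delta$ and smooth at $A$.} By Lemma \ref{stable},
all the data in (\ref{sign}) are the same for $F$ and for nearby equations. So $f$ is constant
near $F$.

{\it Case 2: $C$ is a regular point of $|Z|$, is as in ({\bf D1}), and is singular at exactly one
point $p_i$ of $A$.} Near $p_i$, write the equations $G$ of nearby curves of $Z$ as products
$u_Gv_G$ of equations of the two real branches. Consider the manifold of tuples
$(G,p_1,\dots,p_a)$ in which $p_i$ is a node and the other points are smooth points of $\{G=0\}$.
We may suppose that $A$ is a regular value of its projection to $\Sigma(\R)^a$. This means that
the functions $u_G(p_i)$, $v_G(p_i)$, and $G(p_j)$, $j\ne i$, have independent differentials on
$Z$ at $C$. So $Z_A$ consists near $C$ of two crossing sheets, one for each branch which can carry
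$p_i$. Each sheet is divided into two halves according to the side of the node on which $p_i$ lies.

Let $\gamma,\gamma'$ be the circuits of the two branches, and choose the side functions
continuously. Suppose that $\gamma\ne\gamma'$. Between the two halves of the sheet with
$p_i\in\gamma$, only $s_{\gamma'}(p_i)$ changes in (\ref{sign}). So $f$ changes by $c(\rho,i)$,
where $\rho=\rho_{\gamma'}$. On the other sheet it changes by $c(\rho^i,i)$, which is the same by
({\bf W1}). If $\gamma=\gamma'$, all the positions are the same on both sheets, and only
$t_\gamma$ can change. It changes precisely when it is computed at $p_i$, and then it does so on
both sheets. In all cases, $f$ vanishes on an even number of the four halves, so $C$ is not in
the boundary.

{\it Case 3: $C\in V_{\delta+1}$ is smooth at $A$.} Then $C$ has $\delta$ hyperbolic nodes, and
hence its last node is real. Suppose that it is solitary. Its smoothing gives either nothing, or
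a small circuit which carries no point of $A$. If we take the side function of this circuit to be
zero outside it, its bracket in (\ref{sign}) vanishes, and by ({\bf W3}) the other terms are not
affected. So $f$ is constant near $F$.

Thus almost all curves of $Z'$ belong to Case 3 and have only hyperbolic nodes.
\end{proof}

\subsection{Plane curves with $m$ odd circuits}\label{sec24}

Let $\Sigma=\PP^2$, $0\le m\le d-2$, and $m\equiv d\pmod 2$. Denote by $U_m$ the set of real nodal
curves with exactly $\binom m2$ nodes and $m$ odd circuits. On such a curve any two odd circuits
cross exactly once, and there are no other nodes.

We shall twice use the following observation. A real curve which meets every real line not
contained in it only at real points is a union of real lines. Indeed, every non-real point lies
on a real line.

\begin{lemma}\label{irr}
Let $m\ge1$, and let $C\in\overline U_m$ be a nodal curve with $\binom m2+k$ nodes, all real and at
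most one solitary. If $C$ is reducible, then $k\ge1$ and $d-1\le k+(2k-1)(m-1)$. In particular,
the curves of $U_m$ are irreducible.
\end{lemma}

\begin{proof}
A non-real component could meet only its conjugate, and only at solitary nodes. This is
impossible, since $d\ge3$. So $C=C_1\cup C_2$ with real curves of degrees $d_1,d_2$. Smoothing $k$
nodes of $C$ gives a curve $C'\in U_m$. Let $\mu\le2k$ odd circuits of $C'$ pass near the smoothed
nodes. The other ones are small deformations of circuits of $C$; say, $m_i$ of them come from $C_i$.

We have $m_i\le d_i-1$. Otherwise $C_i$ is a union of real lines without smoothed nodes, and each
of them carries $m-1$ nodes instead of $d-1$. A point of $C_1\cap C_2$ is smoothed, or gives a
node on one of the $\mu$ circuits, or gives a crossing of two of the other odd circuits. Hence
$d_1d_2\le k+\mu(m-1)+m_1m_2$, and so
$$d-1=d_1d_2-(d_1-1)(d_2-1)\le k+\mu(m-1).$$
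This excludes $k=0$, and thus $C'$ is irreducible. If $\mu=2k$, the two arcs at each smoothed node
lie on two circuits of $C'$ which pass near no other smoothed node. Then each smoothed node is a
self-crossing of a circuit of $C$. So no point of $C_1\cap C_2$ is smoothed, contrary to the
irreducibility of $C'$. Hence $\mu\le2k-1$.
\end{proof}

\begin{lemma}\label{base}
The set $U_m$ is an odd cycle of codimension $\binom m2$ in $\Pi$.
\end{lemma}

\begin{proof}
For $m\le1$, the set $U_m$ is dense in $\Pi$. Let $m\ge2$ and $\delta=\binom m2$. By Lemma
\ref{irr}, $U_m$ is a union of components of $V_\delta$.

{\it Step 1: $U_m$ is a cycle.} We examine the curves listed in Lemma \ref{walls}. The whole of
$V_\delta$ is a cycle, being the top-dimensional part of a real algebraic set \cite[section
11.3]{BCR}. Near an irreducible curve of genus $p(d)-\delta$, the number of odd circuits is
constant on $V_\delta$ by Lemma \ref{stable}, so $U_m$ has no boundary there.

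At a curve of $\overline U_m$ with $\delta+1$ nodes, all the nodes are real, and by ({\bf F1}) the
adjacent $\delta$-nodal half-sheets correspond to the two smoothings of each node. The two
smoothings of a node give equal numbers of odd circuits, unless the node divides an even circuit
into two odd loops. In that case the numbers are $\nu$ and $\nu+2$, where $\nu$ is the number of
odd circuits of the curve. So it suffices to see that a generic contractible closed curve in
$\R P^2$ has an even number of such self-crossings. Contract it to an embedded circle by a generic
homotopy. A kink adds a crossing with a contractible loop, a self-tangency adds two crossings
whose loops have the same parity, and a triple point changes nothing. Hence the number is even.

{\it Step 2: $U_m$ is odd.} Fix $2m$ generic real points and a generic positive definite form $Q$
of degree $d-m$. Let $\Lambda\subset\Pi$ be the space of curves $QG$, where $G$ has degree $m$ and
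vanishes at these points. Its dimension is $m(m+3)/2-2m=\delta$. A curve in $\overline U_m$ meets
each real line not contained in it in at least $m$ real points, counted with multiplicity. So,
if $QG\in\overline U_m$, then $G$ is a product of real lines. There are $(2m-1)!!$ such products.

For each of them the curve $QG$ is nodal. By ({\bf F1}), $\overline U_m$ coincides near $QG$ with the
manifold of curves keeping the $\delta$ real nodes. A vector $QH$ is tangent to this manifold only
if $H$ vanishes at these nodes. If $H$ also vanishes at the $2m$ points, it has $m+1$ zeros on each
of the lines, and so is proportional to $G$. Thus $\Lambda$ meets $\overline U_m$ transversally in an
odd number of points.
\end{proof}

\section{Proof of Theorems \ref{main}--\ref{sphere}}

\subsection{The maximal number of points}\label{sec31}

{\it Proof of Theorem \ref{plane}.} Starting with $Z_0=U_m$, we apply Lemma \ref{descent} $k$
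times, each time with $a=2m$ new real points. Suppose that $Z_j$, $j<k$, is constructed, and put
$\delta_j=\binom m2+j$. The cycle $Z_j$ lies in $\overline U_m\cap\overline V_{\delta_j}\cap\Pi_B$, where
$B$ consists of $2mj$ generic points, and its dimension is $n(d,g)+k-j-2mj>2m$.

Since $\delta_j<\binom{m+2}2$, curves of $V_{\delta_j}$ have at most $m$ odd circuits, which gives
({\bf D1}). By Lemma \ref{walls} and ({\bf F3}), condition ({\bf D2}) holds provided that the nodal
curves of $|Z_j|$ with $\delta_j+1$ nodes are irreducible. If $\delta\le d-2$, this is so because a
reducible nodal curve has at least $d-1$ nodes. Otherwise it follows from Lemma \ref{irr}, since
$\delta_j$ of the nodes are hyperbolic and the last one is therefore real.

We obtain an odd cycle $Z_k$ of dimension $n(d,g)-2mk$. The remaining points of the configuration
define a subspace of at most this codimension, which must meet $|Z_k|$. By ({\bf F3}), it does so
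only at curves of $V_\delta$ with hyperbolic nodes. \qed

\medskip
If $m\ge1$, the curves just found lie in $\overline U_m$, and hence {\it their real parts meet every
non-contractible loop in $\R P^2$}. If, moreover, $k=0$, they lie in $U_m$ and {\it have an odd circuit}.

\medskip
{\it Proof of Theorem \ref{sphere}.} Two circuits of a nodal curve on the sphere which meet have
at least two common nodes. So a curve with $j$ nodes belongs to class (ii) of Lemma \ref{weights},
with $l$ the largest integer such that $l(l-1)\le j$. Let $a_j$ be the corresponding value of $a$,
and put $S(d)=\sum_{0\le j<2d-4}a_j$. We claim that $S(d)\le d^2+3$. For small $d$ we have
$$\begin{array}{c|cccccccccc}
d&2&3&4&5&6&7&8&9&10&11\\ \hline
S(d)&0&6&14&22&36&50&64&82&100&118\\
d^2+3&7&12&19&28&39&52&67&84&103&124
\end{array}$$
For $d\ge11$, we have $S(d+1)-S(d)=4l+2$ with $l(l-1)\le2d-4$. This is at most $2d+1$: for $l\le5$
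because $d\ge11$, and for $l\ge6$ because $4l+2\le l(l-1)+5$. The claim follows.

Since $n(d,g)=d^2+2d-\delta\ge d^2+4$, we can apply Lemma \ref{descent} $\delta$ times, starting
with $Z_0=\Pi$. Condition ({\bf D2}) follows from Lemma \ref{walls} and ({\bf F3}). We get an odd
cycle of positive dimension, and conclude as before. \qed

\subsection{Joining two curves}\label{sec32}

Let $d=d_1+d_2$ and $g=g_1+g_2$, so that
$$n(d_1,g_1)+n(d_2,g_2)=n(d,g)-1.$$
Let $P$ be a generic configuration of this number of real points. Consider any splitting
$P=P_1\sqcup P_2$ with $|P_i|=n(d_i,g_i)$, and any real irreducible nodal curves $C_i\supset P_i$
of degree $d_i$ and genus $g_i$. By Sard's theorem, $P_i$ consists of smooth points of $C_i$ and
imposes independent conditions on the tangent space to the Severi variety at $C_i$. The curve
$C_1\cup C_2$ is nodal, by Kleiman's transversality theorem on the homogeneous surface $\Sigma$.

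\begin{lemma}\label{glue}
If $C_1$ and $C_2$ have a real common point $x$, then $C_1\cup C_2$ lies on a smooth arc in $\Pi_P$
whose other points are irreducible nodal curves of genus $g$. The form $H$ representing a tangent
vector to the arc does not vanish at $x$.
\end{lemma}

\begin{proof}
By ({\bf F1}), the real curves near $C_1\cup C_2$ which keep all the nodes other than $x$ form a
manifold of dimension $n(d,g)$. Those which also keep $x$ form a hypersurface in it, with tangent
space $\{H(x)=0\}$, and this hypersurface is locally the product of the two Severi varieties. Off
the hypersurface the curves are irreducible of genus $g$. The $n(d,g)-1$ conditions imposed by $P$
are independent on the hypersurface, so they cut out an arc transverse to it.
\end{proof}

Real common points will be provided either by odd circuits or by the following lemma.

\begin{lemma}\label{three}
Let $(d_1,g_1)$ be as in Theorem \ref{sphere} or in Example (A). Let $S\cup\{u,v,w\}$ be a generic
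configuration of real points with $|S|=n(d_1,g_1)-1$. Let $\lambda_u,\lambda_v,\lambda_w$ be any
non-zero real multiples of the evaluation functionals at $u,v,w$. After a permutation of $u,v,w$,
there is a real irreducible nodal curve $\{F=0\}$ of degree $d_1$ and genus $g_1$ through
$S\cup\{u\}$ with $\lambda_v(F)\lambda_w(F)<0$.
\end{lemma}

\begin{proof}
In both cases the cycle constructed in section \ref{sec31} has positive dimension. By Lemma
\ref{half}(2), there is an odd $1$-cycle in $\Pi_S$, almost all of whose curves are irreducible
and nodal of genus $g_1$. Each of the three functionals has an odd number of zeros on it. These
zeros are simple, distinct, and lie in the generic part of the cycle. The zeros at which the other
two functionals have equal signs form the boundary of the chain on which all three have equal
signs, so their number is even. Since the total number of zeros is odd, some zero is as required.
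\end{proof}

\subsection{Completion of the proofs}

{\it Proof of Theorem \ref{main}.} For $g=0$, add a point and use (\ref{wel}). Let $g\ge1$. By
Lemma \ref{glue}, it is enough to find curves $C_1,C_2$ as in section \ref{sec32} with a real
common point.

{\it Case 1: $\Sigma=\bbS^2$.} Put $d_1=\lceil\sqrt g\,\rceil+1$, so that
$0\le p(d_1)-g\le2d_1-4$. If $d_1=d$, apply Theorem \ref{sphere}. Otherwise put $g_1=g$ and $g_2=0$.
Lemma \ref{three} gives a splitting $P=P_1\sqcup P_2$ and a curve $C_1=\{F=0\}\supset P_1$ such
that $F$ has opposite signs at two points $v,w\in P_2$. By (\ref{wel}), there is a real rational
curve $C_2\supset P_2$. Its only circuit contains $v$ and $w$, and so meets $C_1$.

{\it Case 2: $\Sigma=\PP^2$, $g\ge p(d-1)$.} Then $\delta\le d-2$, and Example (A) applies.

{\it Case 3: $\Sigma=\PP^2$, $g\le d-4$.} Choose $d_1\in\{g+2,g+3\}$ with $d_2=d-d_1$ odd, and put
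$g_1=g$, $g_2=0$. Example (B) gives a curve $C_1$ which meets every non-contractible loop. By
(\ref{wel}), there is a real rational curve $C_2\supset P_2$, and its circuit is odd.

{\it Case 4: $\Sigma=\PP^2$, $d-4<g<p(d-1)$.} Put $h(t)=\max(d-t-2,0)$. Let $d_1$ be the largest
$t$ with $2\le t\le d-1$ and $p(t-1)+h(t)\le g$; the value $t=2$ satisfies this inequality. Then
$g<p(d_1)+h(d_1+1)\le p(d_1)+h(d_1)$, by maximality if $d_1<d-1$, and by assumption if $d_1=d-1$.
Put $g_2=h(d_1)$ and $g_1=g-g_2$. We get
$$1\le p(d_1)-g_1\le p(d_1)-p(d_1-1)=d_1-2.$$
So Example (A) applies to $(d_1,g_1)$ with $m\ge1$, and gives a curve $C_1$ which meets every
non-contractible loop. If $d_2=1$, take for $C_2$ the line through $P_2$. If $d_2\ge3$, then
$g_2=d_2-2$, and Example (B) with $k=0$ gives a curve $C_2$ with an odd circuit.

Let $d_2=2$. Write $P=S\sqcup\{u,v,w\}\sqcup T$ with $|T|=3$. Put $\Delta=1$ if $d_1$ is even, and
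let $\Delta$ be the product of the three sides of the triangle $T$ if $d_1$ is odd. Apply Lemma
\ref{three} to the functionals given by the values of the even degree form $F\Delta$ at $u,v,w$.
We obtain $C_1=\{F=0\}\supset S\cup\{u\}$ such that $F\Delta$ has opposite signs at $v$ and $w$.
Let $C_2$ be the conic through $T\cup\{v,w\}$. The form $F\Delta$ changes sign on its real part,
whereas $\Delta$ has only double zeros on $C_2$. Hence $F$ has a real zero on $C_2$. \qed

\medskip
Corollary \ref{cor} follows, since a complex curve of degree $d$ exists precisely when $g\le p(d)$
and $N\le n(d,g)$, while $N=n(d,g)$ means that $N+1-g=\kappa d$.

\medskip
{\it Proof of Theorem \ref{many}.} In Cases 1 and 3 above we have $d_1=t$, and one curve $C_1$ has
a real common point with every real rational curve $C_2$ through $P_2$. So Lemma \ref{glue} gives at
least $W(\Sigma,d-t)$ disjoint arcs in $\Pi_P$. None of their tangent forms $H$ vanishes identically
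on the irreducible curve $C_1$. Choose a real point $z_0\in C_1$ at which all of them are non-zero.
The hyperplane $\Pi_{z_0}$ crosses each arc transversally at its reducible member. Hence, for every
real $z$ close to $z_0$ and not lying on these reducible curves, $\Pi_z$ meets each arc at an
irreducible nodal curve of genus $g$. \qed

\end{document}
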